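\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\sH{\mathcal H}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\De{\Delta}
\newcommand\id{\mathbf 1}
\newcommand\oo{\infty}
\newcommand\ol{\overline}
\newcommand\supp{\operatorname{supp}}
\newcommand\linf{\ell_{\mathrm{inf}}}
\newcommand\Dsup{D_{\mathrm{sup}}}

\title{Weighted bridges without unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-avoiding walk, connective constant, bridge constant,
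long-range model, height function, virtually indicable group}
\subjclass[2020]{05C30, 20F65, 82B41}

\begin{document}

\begin{abstract}
Grimmett and Li proved that the connective constant of weighted self-avoiding
walk on a finitely generated, virtually indicable group equals the bridge
constant, and varies continuously with the weights. They assumed a H\"older
condition relating the height of a step to its length. We give a short proof
that needs no such condition.

The unfolding of walks, the enumeration of integer partitions, and the
subadditive limit theorem are replaced by a recursion for a generating
function, in the manner of Madras and Slade, and by a minimum principle. The
result includes long-range walks whose length is their number of steps, a case
left open by Grimmett and Li.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A self-avoiding walk (SAW) on a group $\Ga$ may be weighted by giving each step
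$\gamma\in\Ga$ a weight $\phi(\gamma)$ and a length $\ell(\gamma)$. Weights
multiply along the walk, and lengths add. The \emph{connective constant} is the
exponential growth rate of the total weight of SAWs, as a function of their
length. When $\Ga$ carries a height function $h$, one may restrict the sum to
\emph{bridges}, which start at their unique lowest vertex and finish at a
highest one. The resulting rate is the \emph{bridge constant}.

The main theorem of Grimmett and Li \cite[Thm 1.1]{GL20} states that the two
constants are equal, and that they depend continuously on the weights. It is
proved under the assumption that, for some $C>0$ and $\epsilon\in[1,2)$,
\begin{equation}\label{eq:holder}
|h(u)-h(v)|\le C\,\ell(u^{-1}v)^\epsilon
\qquad\text{whenever }\phi(u^{-1}v)>0.
\end{equation}
Our purpose is to give a simpler proof, in which \eqref{eq:holder} plays no
part. The outcome is stated informally below, and precisely in Theorems
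\ref{thm:bridge} and \ref{thm:cont}.

\begin{theorem}\label{thm:0}
Let $\Ga$ be a finitely generated, virtually indicable group. Let $\phi$ be a
symmetric, summable weight function whose support generates $\Ga$, and let
$\ell$ be a symmetric length function that is bounded away from $0$.
\begin{enumerate}
\item[(a)] The connective and bridge constants exist as limits, and they
coincide.
\item[(b)] Their common value is a continuous function of $(\phi,\ell)$.
\end{enumerate}
\end{theorem}

The first theorem of this type is that of Hammersley and Welsh \cite{HW62} for
$\ZZ^d$. They cut a half-space walk into pieces of decreasing span, unfolded
these into a single bridge, and bounded the multiplicity of this map by the
partition estimate of Hardy and Ramanujan \cite{HR}. The method was carried
over to quasi-transitive graphs with a unimodular height function in
\cite{GL18}, and to weighted walks in \cite{GL20}. Lindorfer \cite{Lin20} found
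a neater unfolding, into two bridges, for unweighted walks on locally finite
graphs, and thereby treated the non-unimodular case; see also the recent paper
\cite{G26}. All these proofs count partitions, and so they need a bound on the
span of a walk in terms of its length. This is the source of
\eqref{eq:holder}.

On $\ZZ^d$ there is a second route. The generating functions $\chi$ of SAWs and
$B$ of bridges satisfy
\begin{equation}\label{eq:MS}
\chi(z)\le z^{-1}e^{2(B(z)-1)};
\end{equation}
see Madras and Slade \cite[eqn (3.1.13)]{MS}. A product bound of the same kind
is used by Duminil-Copin and Smirnov \cite{DCS}, and Hutchcroft \cite{Hut18}
showed that \eqref{eq:MS} gives a Hammersley--Welsh bound with neither
unfolding nor partitions. Proposition \ref{prop:key} below is a version of
\eqref{eq:MS}, and its underlying idea is theirs. We use that idea because it
requires only that the spans of the pieces be distinct. Their sizes do not
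matter.

Two further steps are needed in the present setting. First, a group need not
have a reflection, and its height function is in general invariant only under a
subgroup $\sH$ of finite index. We count $\sH$-orbits of walks, so that
reversal preserves total weight, and the pieces are never joined up again. A
single connecting path then suffices for each bridge, whereas unfolding
requires one at each junction, with an estimate of the resulting multiplicity.

Secondly, lengths are real and possibly unbounded, and one must pass from the
divergence of a series to a lower bound in \emph{every} window of lengths. We
do this by an induction of renewal type (the use of renewal arguments for
bridges goes back to Kesten \cite{Kes63}). It gives the existence of both
limits, their equality, and their independence of the window and the starting
vertex, all at once. No preliminary theory of the bridge constant is required.

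The two theorems are formulated in Sections \ref{sec:gps} and \ref{sec:cty},
and proved from first principles in Sections \ref{sec:pf1} and \ref{sec:pf2}.
We consider groups only, and do not revisit the companion results of
\cite[Sect.\ 2]{GL20} on locally finite graphs. The identity of $\Ga$ is
denoted $\id$, and sums of non-negative terms are allowed to be infinite.

\section{Weighted walks and bridges on groups}\label{sec:gps}

The setting is that of \cite{GL20}. Let $\Ga$ be an infinite, finitely
generated group. Let $\Phi$ be the set of functions $\phi:\Ga\to[0,\oo)$ such
that
\[
\phi(\id)=0,\qquad \phi(\gamma^{-1})=\phi(\gamma),\qquad
\sum_{\gamma\in\Ga}\phi(\gamma)<\oo,
\]
and $\supp(\phi)=\{\gamma:\phi(\gamma)>0\}$ generates $\Ga$. Let $\La$ be the
set of functions $\ell:\Ga\to(0,\oo)$ such that
$\ell(\gamma^{-1})=\ell(\gamma)$ and $\linf:=\inf_\gamma\ell(\gamma)>0$.

Given $\phi\in\Phi$ and $\ell\in\La$, let $K_\phi$ be the graph on $\Ga$ in
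which $u$ and $v$ are neighbours when $\phi(u^{-1}v)>0$. It is connected, but
it need not be locally finite. On writing each member of a finite generating
set as a word in $\supp(\phi)$, we see that
\begin{equation}\label{eq:sub}
\text{$\supp(\phi)$ contains a finite, symmetric generating set of $\Ga$.}
\end{equation}

An \emph{$n$-step SAW}, where $n\ge0$, is a path $\pi=(\pi_0,\dots,\pi_n)$ of
$K_\phi$ with distinct vertices. Its \emph{weight} and \emph{length} are
\[
w(\pi)=\prod_{i=1}^n\phi(\pi_{i-1}^{-1}\pi_i),\qquad
\ell(\pi)=\sum_{i=1}^n\ell(\pi_{i-1}^{-1}\pi_i).
\]
Both are unchanged by reversal and by left-multiplication. The weight of a set
of SAWs is the sum of the weights of its members. For real $m\ge0$ and $c\ge1$,
let $\sigma_{m,c}$ be the set of SAWs from $\id$ with length in $[m,m+c)$. The
\emph{connective constant} is
\begin{equation}\label{eq:mu}
\mu=\mu_{\phi,\ell}=\limsup_{m\to\oo}w(\sigma_{m,c})^{1/m},
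\end{equation}
where limits in $m$ are taken through the integers. By Lemma \ref{lem:Z}, it
lies in $(0,\oo)$ and does not depend on $c$.

\begin{definition}\label{def:h}
A \emph{height function} on $K_\phi$ is a pair $(h,\sH)$, where $\sH$ is a
normal subgroup of $\Ga$ of finite index, and $h:\Ga\to\ZZ$ satisfies
$h(\id)=0$ and the following.
\begin{enumerate}
\item[(a)] $h(\alpha u)-h(\alpha v)=h(u)-h(v)$ for $\alpha\in\sH$ and
$u,v\in\Ga$.
\item[(b)] Each vertex has a strictly higher neighbour and a strictly lower
neighbour.
\end{enumerate}
\end{definition}

These are the `strong graph height functions' of \cite{GL20}. The group $\Ga$
is \emph{virtually indicable} if some normal subgroup $\sH$ of finite index has
a homomorphism onto $\ZZ$. In that case, every Cayley graph of $\Ga$ with a
finite generating set has a height function $(h,\sH)$, by
\cite[Thm 3.4]{GL17}, and hence so does $K_\phi$, by \eqref{eq:sub}. This fact
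serves only to supply a height function, so that the bridge constant is
defined. Our proof applies to any height function.

Fix $(h,\sH)$. A SAW $\pi=(\pi_0,\dots,\pi_n)$ is a \emph{bridge} if
\[
h(\pi_0)<h(\pi_i)\le h(\pi_n),\qquad 1\le i\le n.
\]
Let $\beta_{m,c}(v)$ be the set of bridges from $v$ with length in $[m,m+c)$.
The \emph{bridge constant} $\beta_{\phi,\ell}$ is the limit of
$w(\beta_{m,c}(v))^{1/m}$ for large $c$; its existence is part of the next
theorem.

The subgroup $\sH$ acts freely on $\Ga$ by left-multiplication, with finitely
many orbits. Let $T$ contain one vertex from each. We choose an edge $e_v$ from
each $v\in T$ to a strictly higher neighbour, and we set
\begin{equation}\label{eq:A}
e_{\alpha v}=\alpha e_v\quad(\alpha\in\sH),\qquad
A=\max_{v\in T}\lceil\ell(e_v)\rceil.
\end{equation}

\begin{theorem}[Weighted bridge theorem]\label{thm:bridge}
Let $\phi\in\Phi$ and $\ell\in\La$, and let $(h,\sH)$ be a height function on
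$K_\phi$.
\begin{enumerate}
\item[(a)] For $c\ge A$ and $v\in\Ga$,
\[
\lim_{m\to\oo}w(\beta_{m,c}(v))^{1/m}
=\lim_{m\to\oo}w(\sigma_{m,c})^{1/m}=\mu_{\phi,\ell}.
\]
In particular, $\beta_{\phi,\ell}=\mu_{\phi,\ell}$.
\item[(b)] If $\psi\in\Phi$ and $\psi\le\phi$, then
$\mu_{\psi,\ell}\le\mu_{\phi,\ell}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:bridge} contains \cite[Thm 3.10]{GL20}, where
\eqref{eq:holder} is assumed. (That theorem records also that
\eqref{eq:holder} passes from $\phi$ to $\psi$, which is immediate.) When
$\ell\equiv1$ we may take $c=1$, and we find that $n$-step bridges and $n$-step
SAWs have the same growth rate for every $\phi\in\Phi$. This settles the
question in \cite[Remark 3.12]{GL20}. An example in which \eqref{eq:holder}
fails is $\Ga=\ZZ$, with $h(k)=k$, $\ell\equiv1$, and $\phi(k)=k^{-2}$ for
$k\ne0$.
\end{remark}

\section{Continuity of the connective constant}\label{sec:cty}

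Following \cite{GL20}, we measure distance in $\Phi\times\La$ by
\[
\Dsup\bigl((\phi,\ell),(\phi',\ell')\bigr)
=\sup_\gamma\frac{|\phi(\gamma)-\phi'(\gamma)|}{\phi(\gamma)+\phi'(\gamma)}
+\sup_\gamma\frac{|\ell(\gamma)-\ell'(\gamma)|}{\ell(\gamma)+\ell'(\gamma)},
\]
with $\gamma$ ranging over $\supp(\phi)\cup\supp(\phi')$.

\begin{theorem}[Continuity theorem]\label{thm:cont}
For any infinite, finitely generated group $\Ga$, the map
$(\phi,\ell)\mapsto\mu_{\phi,\ell}$ is continuous on $\Phi\times\La$ with
respect to $\Dsup$.
\end{theorem}

One recovers \cite[Thm 4.1]{GL20} by restricting to virtually indicable groups,
and to pairs that satisfy \eqref{eq:holder} and a fixed upper bound on $\mu$.
The effect of truncating $\phi$ is described in Proposition \ref{prop:trunc}.

\section{Proof of Theorem \ref{thm:bridge}}\label{sec:pf1}

For $t\in\RR$, let $w_t(\pi)=w(\pi)e^{-t\ell(\pi)}$. This is again
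multiplicative along walks, and invariant under reversal and
left-multiplication. Let $Z(t)$ be the total $w_t$-weight of the SAWs from
$\id$, and $B_v(t)$ that of the bridges from $v$. The first lemma makes no use
of a height function.

\begin{lemma}\label{lem:Z}
For every $c\ge1$, the number $\mu$ of \eqref{eq:mu} satisfies
\[
\log\mu=\inf\{t:Z(t)<\oo\}\in\RR.
\]
\end{lemma}

\begin{proof}
The function $Z$ is non-increasing. For large $t$ we have
$q:=\sum_\gamma\phi(\gamma)e^{-t\ell(\gamma)}<1$, whence
$Z(t)\le\sum_nq^n<\oo$. By \eqref{eq:sub}, there is an infinite self-avoiding
path from $\id$ whose steps lie in a finite subset of $\supp(\phi)$. For
sufficiently negative $t$, each of its edges has $w_t$-weight at least $1$,
whence $Z(t)=\oo$. Thus the infimum is finite.

The windows $[m,m+c)$, for $m=0,1,\dots$, cover each point of $[0,\oo)$ at
least once and at most $\lceil c\rceil$ times. Therefore, $Z(t)$ is finite if
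and only if $\sum_mw(\sigma_{m,c})e^{-tm}$ is finite. Now apply the root test.
\end{proof}

The \emph{span} of a path is the difference between its greatest and least
heights. The next lemma is essentially \cite[Prop.\ 3.2]{GL18}, and we include
a proof.

\begin{lemma}\label{lem:join}
For $u,v\in\Ga$, there is a SAW from $v$ to some $u'\in\sH u$ with
$h(v)<h(u')$, all of whose other vertices have heights strictly between $h(v)$
and $h(u')$.
\end{lemma}

\begin{proof}
Fix a path between each pair of vertices of $T$, and let $D$ be the greatest of
their spans. By translation, every vertex is joined to every orbit by a path of
span at most $D$.

Take $D+1$ strictly ascending steps from $v$, ending at $v_1$, and $D+1$
strictly descending steps from $u$, ending at $u_1$. Join $v_1$ to $\alpha
u_1$, for some $\alpha\in\sH$, by a path $P$ of span at most $D$. The vertices
of $P$ are strictly higher than $v$ and strictly lower than $u':=\alpha u$.
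Follow the ascent, then $P$, then the reversed $\alpha$-image of the descent,
and erase loops.
\end{proof}

\begin{proposition}\label{prop:key}
Let $t\in\RR$. If $B_v(t)<\oo$ for some $v\in\Ga$, then $Z(t)<\oo$.
\end{proposition}

\begin{proof}
For an $\sH$-invariant set $X$ of SAWs, let $\|X\|$ be the total $w_t$-weight
of the members of $X$ that start in $T$. Write $\ol X$ for the set of reversals
of members of $X$, and $XY$ for the set of SAWs that consist of a member of $X$
followed by a member of $Y$. For $\sH$-invariant $X$ and $Y$,
\begin{equation}\label{eq:rules}
\|\ol X\|=\|X\|,\qquad \|XY\|\le\|X\|\,\|Y\|.
\end{equation}
The equality holds since $\|\cdot\|$ counts each $\sH$-orbit of SAWs exactly
once, and reversal permutes the orbits. The inequality holds since the members
of $Y$ starting at any given vertex have total $w_t$-weight at most $\|Y\|$.

Let $W$ be the set of SAWs with $h(\pi_0)\le h(\pi_i)\le h(\pi_n)$ for all $i$,
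and call the members of $R=W\cup\ol W$ \emph{crossings}. Let $U$ be the set of
\emph{one-sided} SAWs, meaning those for which $\pi_1,\dots,\pi_n$ are all
strictly higher than $\pi_0$, or all strictly lower. Zero-step walks belong to
both $R$ and $U$. We bound in turn the weights of crossings, of one-sided SAWs,
and of all SAWs.

\smallskip
1. For $u\in T$, let $\nu_u$ be the SAW from $v$ to $u'\in\sH u$ given by Lemma
\ref{lem:join}. If $\nu_u$ is followed by a member of $W$ starting at $u'$, the
result is a bridge from $v$, and distinct members give distinct bridges. Hence,
\[
\|R\|\le2\|W\|\le2\sum_{u\in T}\frac{B_v(t)}{w_t(\nu_u)}<\oo.
\]

\smallskip
2. Let $R_k$ be the set of crossings of span exactly $k$, and $U_k$ the set of
one-sided SAWs of span at most $k$. Let $\pi\in U$ have span $k\ge1$, and
suppose that $\pi_0$ is its lowest vertex (the other case is symmetric). Cut
$\pi$ at its last highest vertex. The first piece lies in $R_k$. The second is
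one-sided, and its span is less than $k$ because it omits $\pi_0$, the only
lowest vertex. Thus $U_k\subseteq U_{k-1}\cup R_kU_{k-1}$, and so
\[
\|U_k\|\le\bigl(1+\|R_k\|\bigr)\|U_{k-1}\|,\qquad k\ge1.
\]
Since $\|U_0\|=|T|$, we obtain
\[
\|U\|\le|T|\prod_{k\ge1}\bigl(1+\|R_k\|\bigr)\le|T|e^{\|R\|}<\oo.
\]

\smallskip
3. Cut an arbitrary SAW at its first lowest vertex, and cut the part that
follows at the last highest vertex of that part. The three pieces lie in $\ol
U$, $R$, and $U$, in that order. By \eqref{eq:rules},
$Z(t)\le\|R\|\,\|U\|^2<\oo$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $t<\log\mu$. For each $v\in\Ga$, there exist $n\ge1$ and a finite set $S_v$
of $n$-step bridges from $v$ such that $w_t(S_v)>1$. These sets may be chosen
so that $S_{\alpha v}=\alpha S_v$ for $\alpha\in\sH$.
\end{lemma}

\begin{proof}
Let $t<s<\log\mu$. If the $n$-step bridges from $v$ had total $w_t$-weight at
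most $1$ for every $n$, we would have
\[
B_v(s)\le\sum_{n\ge0}e^{-(s-t)n\linf}<\oo.
\]
Proposition \ref{prop:key} would then give $Z(s)<\oo$, contrary to Lemma
\ref{lem:Z}. So the total exceeds $1$ for some $n$, necessarily with $n\ge1$,
and some finite subset has weight exceeding $1$ also. Make this choice for
$v\in T$, and translate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
(a) Fix $c\ge A$ and $t<\log\mu$. Let $S_v$ be as in Lemma \ref{lem:blocks},
and let $L<\oo$ be the greatest length of a member of any $S_v$. We shall show
that
\[
f(m):=\min_{v\in\Ga}w_t(\beta_{m,c}(v)),\qquad m\in[0,\oo),
\]
is bounded away from $0$.

Let $m\le L$. Start at $v$, and follow the ascending edges of \eqref{eq:A}
until the length is first at least $m$. Since $c\ge A$, this walk lies in
$\beta_{m,c}(v)$. Up to the action of $\sH$, only finitely many walks arise as
$v$ and $m\in[0,L]$ vary. Therefore, $f\ge\kappa$ on $[0,L]$ for some
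$\kappa>0$.

Let $m>L$. A bridge $\pi\in S_v$ followed by any bridge is a bridge from $v$.
The result determines $\pi$, since the members of $S_v$ have equally many
steps. As $w_t(S_v)>1$,
\[
w_t(\beta_{m,c}(v))\ge\sum_{\pi\in S_v}w_t(\pi)f\bigl(m-\ell(\pi)\bigr)
\ge\min_{\pi\in S_v}f\bigl(m-\ell(\pi)\bigr).
\]
Here $0\le m-\ell(\pi)\le m-\linf$. By induction on $j$, we have $f\ge\kappa$
on $[0,L+j\linf]$ for every $j\ge0$, and hence on $[0,\oo)$.

It follows that, for all $v$ and $m$,
\[
\kappa e^{tm-|t|c}\le w(\beta_{m,c}(v))\le w(\sigma_{m,c}).
\]
Take $m$th roots, let $m\to\oo$, and then let $t\uparrow\log\mu$. By
\eqref{eq:mu}, both sequences converge to $\mu$.

(b) Decreasing $\phi$ decreases every term in \eqref{eq:mu}.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:pf2}

We compare weights edge by edge, as in \cite[Prop.\ 7.1]{GL20}. When this is
done for $Z$, the bridge theorem is not needed.

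\begin{proof}[Proof of Theorem \ref{thm:cont}]
Fix $(\phi,\ell)$, and let $\tau=\log\mu_{\phi,\ell}$. Let $(\phi',\ell')$ be
at distance $\delta<1$ from $(\phi,\ell)$, with generating function $Z'$, and
put $\De=(1+\delta)/(1-\delta)$. The supports of $\phi$ and $\phi'$ agree, and
on this set the ratios $\phi'/\phi$ and $\ell'/\ell$ lie in $[1/\De,\De]$.
Hence, on the support,
\[
|\log\phi'-\log\phi|\le(\De-1)\ell/\linf,\qquad |\ell'-\ell|\le(\De-1)\ell.
\]
With $\eta=(\De-1)(|t|+1/\linf)$, this gives
\[
\phi e^{-(t+\eta)\ell}\le\phi'e^{-t\ell'}\le\phi e^{-(t-\eta)\ell}.
\]
We multiply along each SAW and sum, to obtain
\[
Z(t+\eta)\le Z'(t)\le Z(t-\eta),\qquad t\in\RR.
\]
Let $\rho>0$. If $\delta$ is so small that
$(\De-1)(|\tau|+\rho+1/\linf)<\rho$, then $Z'(\tau+\rho)<\oo$ and
$Z'(\tau-\rho)=\oo$. By Lemma \ref{lem:Z},
$|\log\mu_{\phi',\ell'}-\tau|\le\rho$.
\end{proof}

The finite sets $S_v$ also yield the truncation result of
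\cite[Prop.\ 7.4]{GL20}. There it is assumed that \eqref{eq:holder} holds and
that $\ell(\gamma)\to\oo$ as $\phi(\gamma)\to0$, and neither assumption is
needed here. For $\eta>0$, let $\phi^\eta$ equal $\phi$ where $\phi\ge\eta$,
and $0$ elsewhere. By \eqref{eq:sub}, $\phi^\eta\in\Phi$ for small $\eta$.

\begin{proposition}\label{prop:trunc}
Under the hypotheses of Theorem \ref{thm:bridge},
$\mu_{\phi^\eta,\ell}\to\mu_{\phi,\ell}$ as $\eta\downarrow0$.
\end{proposition}

\begin{proof}
Let $t<\log\mu_{\phi,\ell}$. The bridges in the sets $S_v$ of Lemma
\ref{lem:blocks} use only finitely many steps $\gamma\in\Ga$, so their weights
are unaffected by truncation when $\eta$ is small. Start at $\id$, and $j$
times in succession append a member of $S_v$, where $v$ is the current
endpoint. The resulting walk is a bridge, and it determines $j$ and the
appended members. For each $j$, these walks have total $w_t$-weight at least
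$1$. Thus the generating function of $(\phi^\eta,\ell)$ is infinite at $t$, and
$\mu_{\phi^\eta,\ell}\ge e^t$ by Lemma \ref{lem:Z}. The claim follows by
Theorem \ref{thm:bridge}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{DCS}
H.~Duminil-Copin and S.~Smirnov, \emph{The connective constant of the honeycomb
lattice equals $\sqrt{2+\sqrt2}$}, Ann. of Math. \textbf{175} (2012),
1653--1665.

\bibitem{G26}
G.~R. Grimmett, \emph{SAWs, trails, kites, patterns} (2026), arXiv:2611.00816.

\bibitem{GL17}
G.~R. Grimmett and Z.~Li, \emph{Connective constants and height functions for
Cayley graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5961--5980;
arXiv:1501.00476.

\bibitem{GL18}
G.~R. Grimmett and Z.~Li, \emph{Locality of connective constants}, Discrete
Math. \textbf{341} (2018), 3483--3497; arXiv:1412.0150.

\bibitem{GL20}
G.~R. Grimmett and Z.~Li, \emph{Weighted self-avoiding walks}, J. Algebraic
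Combin. \textbf{52} (2020), 77--102; arXiv:1804.05380. Statement numbers refer
to the final arXiv version.

\bibitem{HW62}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{Further results on the rate of
convergence to the connective constant of the hypercubical lattice}, Quart. J.
Math. Oxford \textbf{13} (1962), 108--110.

\bibitem{HR}
G.~H. Hardy and S.~Ramanujan, \emph{Asymptotic formulae for the distribution of
integers of various types}, Proc. London Math. Soc. \textbf{16} (1917),
112--132.

\bibitem{Hut18}
T.~Hutchcroft, \emph{The Hammersley--Welsh bound for self-avoiding walk
revisited}, Electron. Commun. Probab. \textbf{23} (2018), 1--8;
arXiv:1708.09460.

\bibitem{Kes63}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys.
\textbf{4} (1963), 960--969.

\bibitem{Lin20}
C.~Lindorfer, \emph{A general bridge theorem for self-avoiding walks}, Discrete
Math. \textbf{343} (2020), 112092; arXiv:1902.08493.

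\bibitem{MS}
N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, Boston,
1993.

\end{thebibliography}

\end{document}
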